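\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\zd}{\mathbb{Z}^d}
\newcommand{\0}{\mathbf{0}}
\newcommand{\ez}{\mathbf{1}}
\newcommand{\coex}{\mathrm{C}}

\title{A short proof of coexistence for Richardson type growth models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two infections start at adjacent vertices of $\zd$ and spread according
to the same stationary passage times. Each vertex is kept by the
infection that reaches it first. Hoffman, and independently Garet and
Marchand, proved for a large class of passage times that with positive
probability both infections take infinitely many vertices. We derive
Hoffman's theorem from the triangle inequality and Fatou's lemma. The
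proof uses no geodesics, no ergodic theorem and no local modification of
the passage times. As a result the hypotheses of ergodicity, finite
energy and absolute continuity can all be dropped.
\end{abstract}

\section{First Passage Percolation}

First passage percolation, which goes back to Hammersley and Welsh
\cite{HW}, turns random edge weights into random distances. Surveys of
the subject include \cite{K} and \cite{ADH}. Let $\mu$ be a translation
invariant probability measure on the configurations $\omega$ that give
each edge $\{u,v\}$ of $\zd$ a weight $\omega(u,v)\in[0,\infty)$. We
write $P$ and $\E$ for probability and expectation under $\mu$. The
{\bf passage time} between $x$ and $y$ is
$$\tau(x,y)=\inf\sum_{i=1}^{m}\omega(v_{i-1},v_i),$$
with the infimum running over the nearest neighbor paths
$x=v_0,v_1,\dots,v_m=y$. It is finite and symmetric, and it satisfies the
triangle inequality. With $\0=(0,\dots,0)$ and $\ez=(1,0,\dots,0)$, put
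$$a_n=\E\,\tau(\0,n\ez)\qquad\text{and}\qquad
  \lambda=\liminf_{n\to\infty}\frac{a_n}{n}.$$
Thus $\lambda$ is the {\bf time constant} along the first axis.

Let $\bar S(t)=\{x\in\zd:\tau(\0,x)\le t\}+[-\frac12,\frac12]^d$. We say
that $\mu$ has {\bf shape} $S$ if for every $\epsilon>0$ and all
sufficiently large $t$
\begin{equation}\label{shape}
P\left((1-\epsilon)S\subset\frac{\bar S(t)}{t}\subset(1+\epsilon)S\right)
  >1-\epsilon.
\end{equation}
The shape theorem for stationary measures is due to Boivin \cite{B}.
Following Hoffman \cite{H}, we call $\mu$ {\bf good} if
\begin{enumerate}
\item it is ergodic under each nonzero translation,
\item it is invariant under the symmetries of $\zd$, \label{sym}
\item the edge weights have a finite moment of some order greater than
      $d$, \label{mom}
\item it has finite energy, meaning that any set charged by the law of
      $\omega(\0,\ez)$ is a.s.\ charged by its conditional law given the
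      other weights,
\item this conditional law is a.s.\ absolutely continuous with support
      $[0,\infty)$, and
\item it has a bounded shape. \label{bdd}
\end{enumerate}
Only conditions \ref{sym}, \ref{mom} and \ref{bdd} will be used.

\section{Spatial Growth Models}

Start one infection at $x$ and another at $y\neq x$. A vertex $z$ becomes
infected at time $\min(\tau(x,z),\tau(y,z))$ and keeps forever the type
that arrived first. A vertex at which there is a tie belongs to neither
type. For i.i.d.\ exponential weights this is the two type Richardson
model with equal rates. The infection started at $x$ ends up with the set
$$V(x,y)=\{z\in\zd:\tau(x,z)<\tau(y,z)\},$$
and its opponent ends up with $V(y,x)$. {\bf Coexistence} is the event
$\coex(x,y)$ that both of these sets are infinite. Our aim is a short
proof of the main theorem of \cite{H}.

\begin{thm}[Hoffman]\label{main}
For every good measure $\mu$ we have $P(\coex(\0,\ez))>0$.
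\end{thm}

H\"aggstr\"om and Pemantle \cite{HP} settled the case of exponential
weights on $\mathbb{Z}^2$. Hoffman's proof applies the ergodic theorem
and the shape theorem to the Busemann functions of infinite geodesics.
This shows that two such functions can differ. He then changes the
weights around one source so that they take opposite signs.

The argument closest to ours is the independent one of Garet and Marchand
\cite{GM}. By a telescoping sum they show that $P(\coex(\0,n\ez))>0$ as
soon as $a_n<2n\lambda$, which is true for large $n$. They then use
finite energy to modify the weights and bring the sources together. A
short account of their first step, for exponential weights, is in
\cite{DH3}. There the second step is quoted from \cite{DH1}. Another proof
for exponential weights is in \cite{DH2}. More recently Durieu,
Gou\'er\'e and Jacquet \cite[Section 3.1]{DGJ} studied upper and lower
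limits of passage time differences from adjacent sources for general
i.i.d.\ weights. They note that coexistence follows from their result by
a modification argument, under further assumptions on the weights.

We show that no modification is needed.

\section{Outline}

For $x,y\in\zd$ define
$$H(x,y)=\limsup_{|z|\to\infty}\big(\tau(x,z)-\tau(y,z)\big).$$
This is the largest lead that $y$ has over $x$ at infinity. It takes the
place of the Busemann functions in \cite{H}, and it is defined for every
$\omega$. The triangle inequality for $\tau$, the subadditivity of
$\limsup$ and the definition of $V$ give, respectively,
\begin{align}
&|H(x,y)|\le\tau(x,y),\label{lip}\\
&H(x,y)\le H(x,w)+H(w,y)\quad\text{for all }w\in\zd,\label{sub}\\
&H(x,y)\le0\quad\text{if $V(y,x)$ is finite.}\label{sign}
\end{align}

We estimate $H(\0,n\ez)+H(n\ez,\0)$ in two ways. If no two neighbors
coexist, then it is at most $\tau(\0,n\ez)$ (Lemma \ref{upper}). On the
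other hand its mean is at least $2n\lambda$ (Lemma \ref{lower}). These
bounds are incompatible because $0<\lambda<\infty$ (Lemma \ref{speed}).

Lemma \ref{lower} and the comparison of $a_n$ with $2n\lambda$ are the
ideas of Garet and Marchand \cite[Section 3]{GM}. They also use an
inequality like (\ref{edge}) below, for a pair of distant sources. The new
step is to apply this inequality to single edges and add it up along a
path. This replaces the whole modification argument.

\section{Proof}

The first lemma is deterministic.

\begin{lemma}\label{upper}
Let $\omega$ be a configuration in which $\coex(u,v)$ fails for every edge
$\{u,v\}$. Then for all $x,y\in\zd$
$$H(x,y)+H(y,x)\le\tau(x,y).$$
\end{lemma}

\begin{proof}
Let $\{u,v\}$ be an edge. One of the sets $V(u,v)$ and $V(v,u)$ is finite,
so by (\ref{sign}) one of the numbers $H(u,v)$ and $H(v,u)$ is at most
$0$. By (\ref{lip}) the other is at most $\tau(u,v)\le\omega(u,v)$. Hence
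\begin{equation}\label{edge}
H(u,v)+H(v,u)\le\omega(u,v).
\end{equation}
For any path $x=v_0,v_1,\dots,v_m=y$, lines (\ref{sub}) and (\ref{edge})
give
$$H(x,y)+H(y,x)\le\sum_{i=1}^m\big(H(v_{i-1},v_i)+H(v_i,v_{i-1})\big)
  \le\sum_{i=1}^m\omega(v_{i-1},v_i).$$
Now take the infimum over paths.
\end{proof}

Next we bound the mean of $H$ from below by looking along the axis.

\begin{lemma}\label{lower}
If $a_1<\infty$, then for every $n\ge1$ both $\E\,H(\0,n\ez)$ and
$\E\,H(n\ez,\0)$ are at least $n\lambda$.
\end{lemma}

\begin{proof}
Let $(x,y)$ be either $(\0,n\ez)$ or $(n\ez,\0)$. For $k\ge1$ put
$z_k=x+k(y-x)$ and $D_k=\tau(x,z_k)-\tau(y,z_k)$. Then
$H(x,y)\ge\limsup_k D_k$. Since $\mu$ is translation invariant and $\tau$
is symmetric,
$$\E\,D_k=a_{kn}-a_{(k-1)n},$$
where $a_0=0$ and $a_j\le ja_1<\infty$. Every $|D_k|$ is bounded by the
integrable variable $\tau(x,y)$, so Fatou's lemma yields
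$$\E\,H(x,y)\ge\limsup_{k\to\infty}\E\,D_k
  \ge\limsup_{k\to\infty}\frac1k\sum_{j=1}^k\E\,D_j
  =\limsup_{k\to\infty}\frac{a_{kn}}{k}\ge n\lambda.\qedhere$$
\end{proof}

It remains to read off from the definition that a good measure has a
positive and finite time constant.

\begin{lemma}\label{speed}
If $\mu$ is good, then $0<\lambda\le a_1<\infty$.
\end{lemma}

\begin{proof}
We have $a_n/n\le a_1\le\E\,\omega(\0,\ez)$, which is finite by condition
\ref{mom}. By condition \ref{bdd} the shape $S$ lies in $[-R,R]^d$ for
some $R>0$. Let $t=n/(2R)$. If $\tau(\0,n\ez)\le t$, then $\bar S(t)/t$
contains the point $2R\ez$, which is outside $\frac32S$. So (\ref{shape})
with $\epsilon=\frac12$ gives $P(\tau(\0,n\ez)>t)>\frac12$ for large $n$.
Therefore $\lambda\ge1/(4R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $P(\coex(\0,\ez))=0$. By condition \ref{sym} we have
$P(\coex(u,v))=0$ for each of the countably many edges $\{u,v\}$. Thus
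almost every $\omega$ satisfies the hypothesis of Lemma \ref{upper}.
Taking expectations and using Lemma \ref{lower}, we get for every $n\ge1$
$$2n\lambda\le\E\,H(\0,n\ez)+\E\,H(n\ez,\0)\le a_n.$$
Dividing by $n$ and letting $n\to\infty$ gives $2\lambda\le\lambda$. This
contradicts Lemma \ref{speed}.
\end{proof}

\begin{remark}
The same argument shows that for any translation invariant $\mu$ with
$a_1<\infty$ and $\lambda>0$, some edge $\{u,v\}$ has $P(\coex(u,v))>0$.
If $\mu$ is also invariant under permutations of the coordinates, then
every edge does. For i.i.d.\ weights with finite mean, $\lambda>0$
whenever $P(\omega(\0,\ez)=0)$ is less than the critical probability for
bond percolation on $\zd$ \cite{K,ADH}. So for all such weights adjacent
sources coexist with positive probability, even if the weights have atoms
or bounded support.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADH} A.~Auffinger, M.~Damron and J.~Hanson.
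\emph{50 Years of First-Passage Percolation}.
University Lecture Series 68, American Mathematical Society, 2017.

\bibitem{B} D.~Boivin.
First passage percolation: the stationary case.
\emph{Probab. Theory Related Fields} 86 (1990), 491--499.

\bibitem{DH1} M.~Deijfen and O.~H\"aggstr\"om.
The initial configuration is irrelevant for the possibility of mutual
unbounded growth in the two-type Richardson model.
\emph{Combin. Probab. Comput.} 15 (2006), 345--353.

\bibitem{DH2} M.~Deijfen and O.~H\"aggstr\"om.
The two-type Richardson model with unbounded initial configurations.
\emph{Ann. Appl. Probab.} 17 (2007), 1639--1656.

\bibitem{DH3} M.~Deijfen and O.~H\"aggstr\"om.
The pleasures and pains of studying the two-type Richardson model.
arXiv:1509.07006.

\bibitem{DGJ} O.~Durieu, J.-B.~Gou\'er\'e and A.~Jacquet.
Disjoint finite geodesics in first-passage percolation.
arXiv:2407.17855.

\bibitem{GM} O.~Garet and R.~Marchand.
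Coexistence in two-type first-passage percolation models.
\emph{Ann. Appl. Probab.} 15 (2005), 298--330.

\bibitem{HP} O.~H\"aggstr\"om and R.~Pemantle.
First passage percolation and a model for competing spatial growth.
\emph{J. Appl. Probab.} 35 (1998), 683--692.

\bibitem{HW} J.~M.~Hammersley and D.~J.~A.~Welsh.
First-passage percolation, subadditive processes, stochastic networks,
and generalized renewal theory.
In \emph{Bernoulli, Bayes, Laplace Anniversary Volume}, Springer, 1965,
61--110.

\bibitem{H} C.~Hoffman.
Coexistence for Richardson type competing spatial growth models.
\emph{Ann. Appl. Probab.} 15 (2005), 739--747.

\bibitem{K} H.~Kesten.
Aspects of first passage percolation.
In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV},
Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\end{thebibliography}

\end{document}
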